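\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\kk{\Bbbk}
\def\del{\partial}
\def\oL{\overline{L}}
\def\fd{\mathfrak{d}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Equations for Restrictions of Hypergeometric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33C70, 34M15; Secondary: 12H10, 14M25, 32C38}

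\begin{abstract}
We determine the subvarieties of the nonsingular locus on which a
nonconfluent $A$-hypergeometric system with very generic parameters
stays irreducible. This gives the minimal differential equation of a
hypergeometric function along such a subvariety. For a primitive
support, and outside two families of polytopes, the Galois group of
the restriction contains the special linear group.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}

The \emph{differential annihilator} of a holomorphic function is the
left ideal of linear differential operators that kill it. It plays
the part that the minimal polynomial plays for an algebraic number.
Matusevich \cite{Mat} proved that an $A$-hypergeometric system
$H_A(\beta)$ with very generic parameters is the differential
annihilator of a single function. In applications, however, the
arguments of a hypergeometric function $F$ are seldom independent.
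One meets instead $F(\varphi(z))$ for some algebraic map $\varphi$.
Elimination turns $H_A(\beta)$ into a system for this function, of
rank at most $N=\vol(A)$, but there is no evident reason for that
system to be minimal.

The aim of this article is to settle this point for every nonconfluent
system and \emph{every} $\varphi$ with values in the nonsingular
locus. Theorem~\ref{thm:restriction} says that, for very generic
parameters, the restricted system is irreducible except in two
visible cases: the monomials that survive the substitution span a
proper sublattice, or a direct summand of the configuration is
constant up to the torus action.

Appell's series
\[
F_4(a,b;c,c';y,z)=\sum_{m,n\geq0}
\frac{(a)_{m+n}(b)_{m+n}}{(c)_m(c')_n}\,\frac{y^mz^n}{m!\,n!}
\]
shows what is at stake. Up to a monomial factor, it is an
$A$-hypergeometric function of $x_1,\dots,x_6$, where
\[
A=\left[\begin{array}{rrrrrr}
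1&0&0&1&0&1\\ 0&1&0&1&0&1\\ 0&0&1&-1&0&0\\ 0&0&0&0&1&-1
\end{array}\right],\qquad
y=\frac{x_3x_4}{x_1x_2},\quad z=\frac{x_5x_6}{x_1x_2}.
\]
The columns of $A$ are the vertices of an octahedron of volume $4$.
The singular locus consists of the axes and the parabola
$\sqrt y\pm\sqrt z=\pm1$. Along any other algebraic curve, $F_4$
satisfies an ordinary differential equation of order at most $4$.

{\bf Question:} Is there such a curve along which $F_4$ satisfies an
equation of lower order, or a nonlinear equation that does not follow
from the linear one?

For special parameters there is. Bailey's formula
\begin{multline*}
F_4\big(a,b;c,a+b-c+1;y(1-z),z(1-y)\big)\\
={}_2F_1(a,b;c;y)\;{}_2F_1(a,b;a+b-c+1;z)
\end{multline*}
gives equations of order two along a family of lines. The order also
drops on the parabola \cite{Vid}. By Corollary~\ref{coro:horn}, on any
other curve the minimal order is $4$, and $F_4$ and its first three
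derivatives are algebraically independent, as long as the parameters
avoid the integer translates of finitely many hyperplanes.

In general we show that the differential Galois group of the
restriction contains $\SL_N$ whenever the support is primitive
(Definition~\ref{def:primitive}), the restriction is not constant up
to the torus action, and $\operatorname{conv}(A)$ is neither a product
of two simplices nor twice a simplex. We also compare different
restrictions. If no monomial is quadratic in the sense of
Definition~\ref{def:quadratic}, then hypergeometric functions with free
parameters at algebraic arguments are algebraically independent, unless
two of them are related by an isomorphism of configurations
(Theorem~\ref{thm:independence}). So every transformation formula among
such functions has its source in a symmetry. This addresses the
classification problem raised by Forsg{\aa}rd, Matusevich and Sobieska
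\cite{FMS}, who treated transformations that permute the variables.

Irreducibility of the unrestricted system for nonresonant parameters is
known \cite{GKZ90,Beu,Sai,SW12}. By the Lefschetz theorem it passes to
a general line, but this says nothing about a given curve. Galois
groups of particular systems are computed in \cite{BH,GK}, and
Vid\=unas \cite{Vid} classified the restrictions of Appell systems that
reduce to order two.

Our method is to study first the group $G_f$ of the contiguity
relations at a single point, that is, for a single Laurent polynomial
$f$. Groups of this kind go back to Loeser and Sabbah \cite{LoS} and to
Gabber and Loeser \cite{GL}, and Katz \cite{Kat12} computed many of them
on the one-dimensional torus. The idea that they control the monodromy
of every family, through a normality argument, is due to Lawrence and
Sawin \cite{LS}, who worked with hypersurfaces in abelian varieties;
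see also \cite{JKLM}. The link between the Gauss map and the Weyl group
is due to Kr\"amer \cite{Kra}. The closest work in our setting is that
of Ji \cite{Ji}, who treats hypersurfaces in tori with certain Newton
polytopes. The main new step here, Theorem~\ref{thm:group}, applies to
all Newton polytopes and all nondegenerate coefficients. We do not
treat confluent systems, or subvarieties of the singular locus.

The article is organized as follows. Section~\ref{sec:a-hyp} attaches a
finite covering and a difference module to $f$.
Section~\ref{sec:groups} studies $G_f$. Restrictions and
transformations are the subject of Section~\ref{sec:restrictions}, and
Section~\ref{sec:horn} translates the main result to Horn series.

\section{A-hypergeometric Systems}
\label{sec:a-hyp}

Let $A$ be a $d\times n$ integer matrix, $d\geq2$, whose columns
$a_1,\dots,a_n$ are distinct and generate $\ZZ^d$. We assume that $A$
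is \emph{nonconfluent}: there is a linear form $m\mapsto|m|$ on $\ZZ^d$
with $|a_j|=1$ for all $j$. Put $\sigma=\RR_{\geq0}A$ and
$P=\operatorname{conv}(A)$, and let $N$ be the normalized volume of
$P$. For a facet $F$ of $\sigma$, let $\nu_F$ be the primitive integral
linear form that vanishes on $F$ and is nonnegative on $\sigma$. Let
$\vol(F)$ be the volume of $F\cap P$, normalized by the lattice
$\ZZ^d\cap\RR F$.

For $\beta\in\CC^d$, the left ideal $H_A(\beta)$ of the Weyl algebra
$D$ is generated by the binomials $\del^b-\del^{b'}$ with $Ab=Ab'$ and
the operators $\sum_ja_{ij}x_j\del_j-\beta_i$. We write
$M_A(\beta)=D/H_A(\beta)$. The parameter is \emph{nonresonant} if
$\nu_F(\beta)\notin\ZZ$ for all $F$. We say that a statement holds for
\emph{very generic} $\beta$ if it holds outside finitely many sets of
the form $\{\langle m,\beta\rangle\in c+\ZZ\}$, with $m$ a nonzero
integer vector and $c\in\CC$.

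Let $\kk$ be an algebraically closed field of characteristic zero and
$T=(\kk^*)^d$. To $x\in\kk^n$ we attach
\[
f=\sum_jx_jt^{a_j},\qquad u_i=t_i\frac{\del f}{\del t_i},\qquad
R=\kk[\sigma\cap\ZZ^d],\qquad X=\operatorname{Spec}R .
\]
We call $f$ \emph{nondegenerate} if $\pi=(u_1,\dots,u_d):X\to\AA^d$ is
finite. This means that the principal $A$-determinant does not vanish
at $x$ \cite{GKZ94}, and we let $U_A\subseteq\CC^n$ be the open set it
defines. If $f$ is nondegenerate, then $\pi$ has degree $N$, the
vertices of $P$ occur in $f$, and the part $f_F$ of $f$ supported on a
face $F$ is nondegenerate. We will use the following known facts.

\begin{theorem}\label{thm:known}
Let $\beta$ be nonresonant.
\begin{enumerate}
\item On $U_A$, the module $M_A(\beta)$ is a connection of rank $N$
with regular singularities \cite{GKZ89,Ado,Hot}.
\item It is the quotient of $\CC[x][t^{\pm1}]$ by the images of the
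operators $t_i\del/\del t_i+u_i-\beta_i$, with $\del_j$ acting as
$\del/\del x_j+t^{a_j}$ \cite{Ado,SW09}.
\item Its solution sheaf on $U_A$ is formed by the middle homology
groups of the varieties $\{f\neq0\}/\CC^*$ with coefficients in the
local system of $t^{-\beta}f^{|\beta|}$ \cite[Theorem~2.10]{GKZ90}.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:primitive}
The \emph{support} of $f$ is $A_f=\{a_j:x_j\neq0\}$. Its \emph{blocks}
are the parts of the finest partition of $A_f$ into subsets whose
linear spans form a direct sum. We call $f$, or its support,
\emph{primitive} if $A_f$ generates $\ZZ^d$ and is a single block.
\end{definition}

Fix a nondegenerate $f$. Put $L=\kk(u)$, and let $\Pi$ be the Galois
group of $\oL/L$. The $N$ embeddings of $\kk(t)$ in $\oL$ over $L$ are
the \emph{sheets} of $\pi$. They are given by points
$\tau_1,\dots,\tau_N\in T(\oL)$, which $\Pi$ permutes transitively and
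which satisfy
\begin{equation}\label{eqn:critical}
\sum_{a\in A_f}a\,x_a\tau_i^a=u .
\end{equation}
The group $\oL^*/\kk^*$ is a $\QQ$-vector space. We write it
additively, with $[g]$ the class of $g$, and define linear maps
\[
\ell_i:\QQ^d\to\oL^*/\kk^*,\qquad \ell_i(m)=[\tau_i^m].
\]
A \emph{divisorial valuation} is an extension $v$ to $\oL$ of the
valuation of a prime divisor of $\AA^d$. Then $v(\ell_i)$ is a linear
form on $\QQ^d$. For a facet $F$, let $D_F\subset X$ be its divisor, and
put
\[
u_F=\nu_F(u),\qquad H_F=\{u_F=0\}\subset\AA^d,\qquad
h_F=\min\{\nu_F(a):a\in A_f\smallsetminus F\}.
\]

\begin{lemma}\label{lemma:valuations}
Let $v$ be a divisorial valuation.
\begin{enumerate}
\item If $v$ lies over none of the $H_F$, then $v(\ell_i)=0$ for all $i$.
\item If $v$ lies over $H_F$, there is a set $I_v$ of $h_F\vol(F)$
sheets such that $v(\ell_i)$ is $\nu_F/h_F$ for $i\in I_v$ and zero
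otherwise. The decomposition group of $v$ is transitive on $I_v$, and
the orbits of the inertia group on $I_v$ have size $h_F$.
\item We have $\sum_i\ell_i=\sum_F\vol(F)\,\nu_F\,[u_F]$.
\item If $f$ is primitive, then the $\ell_i$ are distinct, and each
$I_v$ is a proper subset of the sheets. In particular $N\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime divisor of $X$ either meets $T$ or is one of the $D_F$. The map
$D_F\to H_F$ is the covering attached to $f_F$, of degree $\vol(F)$.
The function $u_F=\sum_a\nu_F(a)x_at^a$ vanishes to order $h_F$ along
$D_F$. This gives (1) and (2), and (3) follows by computing the divisor
of the norm of $t^m$.

If $\tau_i=\zeta\tau_j$ with $\zeta\in T$, then \eqref{eqn:critical}
gives $\zeta^a=1$ for all $a\in A_f$, so $\zeta=1$. If $I_v$ contains
every sheet, then $u_F$ has no zero on $T$ and is a monomial. In that
case exactly one point of $A_f$ lies off $F$, and this point is a block.
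\end{proof}

Comparing degrees in (3) gives the classical relation
\begin{equation}\label{eqn:minkowski}
\sum_F\vol(F)\,\nu_F(m)=N\,|m| .
\end{equation}

We now make the parameters into variables. Let $K=\kk(s_1,\dots,s_d)$.
A \emph{difference module} is a finite-dimensional $K$-vector space
with an action of $\ZZ^d$, by operators $t^m$ that satisfy
$t^mg(s)=g(s-m)t^m$ for $g\in K$. Let $s_i$ act on $\kk[t^{\pm1}]$ as
$t_i\del/\del t_i+u_i$, and put
\[
M_f=K\otimes_{\kk[s]}\kk[t^{\pm1}].
\]
This difference module encodes the contiguity relations at the point
$x$. The subspace $R$ is stable under $\kk[s]$, and the part of $s_i$
that raises degrees is multiplication by $u_i$. Since $R$ is
Cohen--Macaulay, it has a homogeneous basis of $N$ elements over
$\kk[u]$, and these also form a basis over $\kk[s]$. The submodules
$t^mR$ all have rank $N$ and exhaust $\kk[t^{\pm1}]$, so $M_f$ has
dimension $N$. Moreover $M_f$ is simple, because $\kk[t^{\pm1}]$ is a
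simple module over the algebra generated by the $s_i$ and the $t^m$.

\section{Contiguity Groups}
\label{sec:groups}

The subquotients of the tensor constructions on $M_f$ form a Tannakian
category over $\kk$. It has a fiber functor $\omega$ to $\kk$-vector
spaces, and any two fiber functors become isomorphic over an
algebraically closed field \cite{Del}.

\begin{definition}
The \emph{contiguity group} $G_f$ is the automorphism group of
$\omega$. It acts faithfully and irreducibly on $V=\omega(M_f)$, and so
it is reductive.
\end{definition}

We have two sources of elements of $G_f$: the behavior of $M_f$ for
large $s$, and its behavior along resonant hyperplanes. In one variable
these are the formal classification at infinity \cite{PS} and the local
types of van Hoeij \cite{vH}.

Let $\Omega$ be the field of Puiseux series in $\hbar$ over $\oL$, and
embed $K$ in $\Omega$ by $s=u/\hbar$. The shifts extend to $\Omega$ by
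Taylor expansion of $u\mapsto u-\hbar m$, and they do not change leading
terms. The group $\Pi$ acts on $\Omega$ through the coefficients,
fixing $K$ and commuting with the shifts. If $b$ generates a difference
module of rank one over $\Omega$ and $t^mb=c_mb$, the leading term of
$c_m$ does not depend on $b$. We call the homomorphism that sends $m$
to this leading term the \emph{symbol} of the module.

\begin{lemma}\label{lemma:symbols}
If $f$ is primitive, then $M_f\otimes_K\Omega$ is a direct sum of $N$
modules of rank one, with symbols $m\mapsto\hbar^{-|m|}\tau_i^m$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_N$ be a homogeneous basis of $R$ over $\kk[u]$, and use
the basis $\hbar^{\deg b_j}b_j$. For $m\in\sigma\cap\ZZ^d$, the matrix
of $\hbar^{|m|}t^m$ has entries in $\kk[u,\hbar]$. Modulo $\hbar$ it is
the matrix of multiplication by $t^m$ on $R$, whose eigenvalues are the
$\tau_i^m$. Choose $m_0$ for which these are distinct. Shifts are
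trivial modulo $\hbar$, so $t^{m_0}$ can be diagonalized over
$\oL[[\hbar]]$, one order at a time. The resulting lines are pairwise
nonisomorphic as modules for $t^{m_0}$, and their symbols are unchanged
when we apply any $t^m$. Hence they are stable under all $t^m$.
\end{proof}

\begin{lemma}\label{lemma:weyl}
If $f$ is primitive, then $V$ is an irreducible minuscule
representation of the identity component $G_f^\circ$. Its weights
$w_1,\dots,w_N$ can be numbered so that
\begin{enumerate}
\item some $\QQ$-linear map sends $w_i$ to $\ell_i$ for all $i$;
\item every element of $\Pi$ permutes the indices as some element of
the Weyl group does.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G_f$. For $\zeta\in T$, let $K_\zeta$ be the module $K$ with
$t^m\cdot1=\zeta^m$. The algebra of functions on $G/G^\circ$
corresponds to a finite \'etale $K$-algebra with an action of $\ZZ^d$.
Its branch divisor in $s$-space is invariant under integer
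translations, and therefore empty. Affine space is simply connected, so
the algebra is a product of copies of $K$, which $\ZZ^d$ permutes. Thus
every representation of $G/G^\circ$ corresponds to a sum of modules
$K_\zeta$ with $\zeta$ of finite order (compare \cite{Pod}). If
$K_\zeta$ occurs in $\End(M_f)$, then $\zeta=\tau_i/\tau_j$ for some
$i,j$ by Lemma~\ref{lemma:symbols}, and so $\zeta=1$. Hence
$\End(V)^{G^\circ}=\End(V)^G=\kk$, and $V$ is irreducible under
$G^\circ$.

Identify $\omega(M')\otimes\Omega$ with $M'\otimes_K\Omega$, for all
$M'$ in our category, by an isomorphism of fiber functors. Each
$M'\otimes_K\Omega$ is a sum of modules of rank one, and its grading by
symbols is compatible with morphisms and tensor products. This grading
defines a diagonalizable subgroup of $G_\Omega$. No ratio
$\tau_i/\tau_j$ with $i\neq j$ has finite order, so the identity
component of this subgroup has $N$ distinct weights on $V$. A maximal
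torus containing it has the lines of Lemma~\ref{lemma:symbols} as its
weight spaces. A relation among the $w_i$ then holds among the symbols
up to torsion, which proves (1). After changing the identification, we
may assume that the maximal torus is defined over $\kk$.

An element $\gamma\in\Pi$ acts semilinearly on both $M'\otimes_K\Omega$
and $\omega(M')\otimes\Omega$. The two actions differ by an element
$g_\gamma\in G(\Omega)$. If $\zeta$ has finite order, the
identification takes a basis vector of $\omega(K_\zeta)$ to an element
of $\Omega$ with a power in $\kk$, hence to an element of $\kk$. So
$g_\gamma$ acts trivially on $K_\zeta$, and $g_\gamma\in G^\circ$. It
permutes the weight lines as $\gamma$ permutes the sheets, and therefore
normalizes the torus. This proves (2). As $\Pi$ is transitive, $V$ is
minuscule.
\end{proof}

\begin{proposition}\label{prop:simple}
If $f$ is primitive, then the derived group of $G_f^\circ$ is almost
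simple.
\end{proposition}

\begin{proof}
Otherwise $V$ is a tensor product. By Lemma~\ref{lemma:weyl} the sheets
are then indexed by a product $I\times J$ with $|I|,|J|\geq2$, the
group $\Pi$ acts on the two factors separately, and $\ell_{ij}$ is a
function of $i$ plus a function of $j$. The same is true of the
indicator function of each $I_v$. A function of this form with only two
values depends on one index alone. Say that $F$ has type $I$ or type
$J$ according to that index. This does not depend on the choice of $v$
over $H_F$. Put
\[
p_i=\frac1{|J|}\sum_{j\in J}\ell_{ij}
-\sum_{F\text{ of type }J}\frac{\vol(F)}N\,\nu_F\,[u_F].
\]
By Lemma~\ref{lemma:valuations}, $v(p_i)=v(\ell_{ij})$ if $v$ lies over
a facet of type $I$, and $v(p_i)=0$ for every other divisorial
valuation. Use the sheet $(i,j)$ to view $\kk(t)$ inside $\oL$. A
multiple of $p_i(m)$ is then the class of a rational function on $X$
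without zeros or poles on $T$, that is, of a monomial. So
$p_i=\ell_{ij}\circ Q$ for a linear map $Q:\QQ^d\to\QQ^d$. We have
$\nu_F\circ Q=\nu_F$ for $F$ of type $I$ and $\nu_F\circ Q=0$ for $F$ of
type $J$. Thus $Q$ is a projection, independent of $(i,j)$. It is not
$1$, because $\ell_{ij}$ depends on $j$, and it is not $0$, because
$p_i-p_{i'}=\ell_{ij}-\ell_{i'j}$.

For a linear map $p:\QQ^d\to\oL^*/\kk^*$, consider the differential form
$\eta(p)=\sum_ku_k\,d\log p(e_k)$. Since $f=|u|$, we have
$\eta(\ell_{ij})=df=d|u|$. Also $\eta(\nu_F[u_F])=du_F$. The definition
of $p_i$ therefore gives $\eta(p_i)=d(c(u))$ for a linear form $c$.
Written on $X$, this says that
\[
\sum_{a\in A_f}x_at^a\,d\log t^{Qa}
=\sum_{a\in A_f}c(a)\,x_at^a\,d\log t^a .
\]
So every $a\in A_f$ is an eigenvector of $Q$. Both eigenvalues occur,
and $A_f$ has more than one block, a contradiction.
\end{proof}

We turn to the resonant hyperplanes. Let $H=\{\nu(s)=c\}$, with $\nu$ a
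primitive integral linear form. Let $\mathcal O$ be the local ring of
$\kk[s]$ at $H$, with uniformizer $\varepsilon=\nu(s)-c$ and residue
field $\kappa$. Given a difference module $M'$, choose a finitely
generated $\kk[s]$-submodule $\Lambda$ that spans it, and set
\[
\Lambda^\pm(M')=\mathcal O\,t^m\Lambda\qquad\text{for }\pm\nu(m)\gg0 .
\]
Two choices of $\Lambda$ agree at all but finitely many prime divisors.
Applying this also to $\Lambda$ and $t_i^{\pm1}\Lambda$, we see that
$\Lambda^\pm(M')$ depends neither on $\Lambda$ nor on $m$. Hence
$\Lambda^+$ and $\Lambda^-$ are exact tensor functors to free
$\mathcal O$-modules. They are interchanged when $\nu$ is replaced by
$-\nu$.

\begin{lemma}\label{lemma:resonance}
Let $f$ be nondegenerate, not necessarily primitive.
\begin{enumerate}
\item We have $\Lambda^+(M_f)=\Lambda^-(M_f)$ unless $H$ is an integer
translate of the span of a facet.
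\item If $\nu=\nu_F$ and $c\in\ZZ$, the elementary divisors of
$\Lambda^+(M_f)$ in $\Lambda^-(M_f)$ are $\varepsilon$, with
multiplicity $\vol(F)$, and $1$.
\item For each facet $F$ there is a cocharacter $\lambda$ of $G_f$ with
$V=V_0\oplus V_1$, where $V_j$ is the space of weight $j$ and
$\dim V_1=\vol(F)$. The group $G_{f_F}$ can be realized in $\GL(V_1)$,
inside the image of the centralizer of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda'\subseteq\Lambda$ be nonzero finitely generated
$R$-submodules of $\kk[t^{\pm1}]$ spanned by monomials. They are stable
under $\kk[s]$. The quotient has a finite filtration with pieces
$t^b\,\kk[F'\cap\ZZ^d]$, where the $F'$ are proper faces. Such a piece
is supported on the affine space $b+\kk F'$, since a linear form $\mu$
vanishing on $F'$ makes $\mu(s)$ act on it as $\mu(b)$. This proves (1).

For (2) we may shift $H$ and assume $c=0$. Only the pieces with $F'=F$
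and $\nu_F(b)=0$ survive localization at $H$. There is no such piece if
$\Lambda$ contains no monomial $t^b$ with $\nu_F(b)=0$. There is none
either if $\Lambda'$ contains such a monomial, because any two
translates of $F\cap\ZZ^d$ in the hyperplane $\nu_F=0$ meet. Comparing
two modules with their sum, we find that $\mathcal O\Lambda$ depends
only on whether $\Lambda$ contains such a monomial. Therefore
$\Lambda^-(M_f)$ is the localization of $R$, and $\Lambda^+(M_f)$ is
the localization of the ideal of $D_F$. Their quotient is killed by
$\varepsilon$. As a difference module over $\kappa$, with shifts in
$\ZZ^d\cap\RR F$, it is $M_{f_F}$. This proves (2).

For any $M'$ in our category, filter $\Lambda^-/\varepsilon\Lambda^-$
by the images of $\Lambda^-\cap\varepsilon^{-j}\Lambda^+$. The
associated graded $\gr M'$ is a graded difference module over $\kappa$,
and $\gr_1M_f=M_{f_F}$. Over $\overline\kappa[[\varepsilon]]$, both
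$\Lambda^+$ and $\Lambda^-$ are isomorphic to $\omega$, since torsors
under $G_f$ are trivial there. By the Cartan decomposition of
$G_f(\overline\kappa((\varepsilon)))$, we can choose the second
isomorphism so that $\Lambda^+=\lambda(\varepsilon)\Lambda^-$ for a
cocharacter $\lambda$. It follows that $\gr$ is an exact tensor functor.
Composing it with a fiber functor for $\gr M_f$, we obtain a graded
fiber functor, isomorphic to $\omega$. Its grading is the required
cocharacter. The group of $\gr M_f$ maps to $G_f$, preserves the
grading, and acts on the part of degree one through $G_{f_F}$.
\end{proof}

Let $\Delta_a$ be the unimodular simplex of dimension $a$. We call $P$
\emph{exceptional} if it is lattice equivalent to $2\Delta_a$ or to
$\Delta_a\times\Delta_b$, with $a,b\geq1$. We can now prove the theorem
on which the rest of the article depends.

\begin{theorem}\label{thm:group}
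Let $f$ be nondegenerate and primitive. Then the derived group of
$G_f^\circ$ is almost simple and irreducible on $V$. It equals
$\SL(V)$ unless $P$ is exceptional.
\end{theorem}

\begin{proof}
Only the last assertion remains. Suppose that the derived group is not
$\SL(V)$. We show that $P$ is exceptional.

\emph{Step 1: a criterion.} Suppose that $\sum_F\nu_F(a)=2$ for all
$a\in A_f$. The forms $\nu_F$ embed $\ZZ^d$ in the lattice with basis
$(e_F)$, and $\sigma$ is cut out by the positive orthant. Each
$a\in A_f$ becomes a vector $e_F+e_{F'}$, so $A_f$ is the set of edges
of a graph on the facets, with loops allowed. The graph is connected,
since $A_f$ is one block. If it is not bipartite, its edges generate
the vectors with even sum, and $P\cong2\Delta_{d-1}$. If it is
bipartite, they generate the vectors with equal sums on the two sides,
and $P$ is a product of two unimodular simplices.

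\emph{Step 2: reduction to exterior powers.} By
Lemmas~\ref{lemma:valuations} and~\ref{lemma:resonance}, each facet
gives a cocharacter with weights $1$ and $0$, where the proportion
$\theta=\vol(F)/N$ of weights equal to $1$ satisfies $0<\theta<1$. The
third central moment of these weights is $\theta(1-\theta)(1-2\theta)$.
It is the value of a cubic invariant of the Weyl group. An irreducible
Weyl group has no nonzero cubic invariant unless it is of type
$A_{r-1}$ with $r\geq3$. In all other types we get $\theta=1/2$ for
every facet, and Step~1 applies by \eqref{eqn:minkowski}.

We may thus assume that $G_f^\circ$ acts through $\GL_r$ on
$V=\bigwedge^k\kk^r$, where $r=k+l$ and $2\leq k\leq l$. We will use
the following observation several times:
\begin{equation}\label{eqn:two}
\parbox{0.85\textwidth}{if $2\leq k\leq r-2$ and the sums of $k$ out of
$r$ given numbers take exactly two values, then all but one of the
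numbers are equal.}
\end{equation}
Indeed, three distinct numbers would give three distinct sums, and so
would two numbers that are both repeated. Consequently every facet has
volume $\binom{r-1}{k-1}$ or $\binom{r-1}k$. If $k=l$, both equal $N/2$
and we are done. Assume $k<l$, and call the facets \emph{small} and
\emph{large} accordingly. For $a\in A_f$, equation
\eqref{eqn:minkowski} reads
\[
k\sum_{F\text{ small}}\nu_F(a)+l\sum_{F\text{ large}}\nu_F(a)=k+l .
\]
Either both sums are $1$, or the second is $0$. If the first
alternative holds for all $a$, Step~1 applies. So assume that some
$a_0\in A_f$ lies on all the large facets. Then $\mu=r/k$ is an
integer, and $\mu\geq3$. We will derive a contradiction.

\emph{Step 3: there is no large facet.} Suppose that $F$ is large. By
Lemma~\ref{lemma:resonance}(3), the group $G_{f_F}^\circ$ acts through
$\GL_{r-1}$ on $\bigwedge^k\kk^{r-1}$. Apply the same lemma to $f_F$.
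By \eqref{eqn:two}, each facet $\rho$ of $F$ has volume
\[
\tbinom{r-2}{k-1},\qquad\tbinom{r-2}{k}\qquad\text{or}\qquad
\tbinom{r-1}{k},
\]
the last case being that of a scalar cocharacter. Since $r\geq3k$ and
$k\geq2$, we have $(r-k)(r-k-1)>k(r-1)$. So the last two volumes exceed
$\binom{r-1}{k-1}$. A face of either of these volumes cannot be a facet
of a small facet. It is therefore the intersection of two large facets,
and contains $a_0$. Now \eqref{eqn:minkowski}, for $F$ and the point
$a_0$, shows that $\binom{r-2}{k-1}$ divides $\binom{r-1}k$. Thus $k$
divides both $r-1$ and $r$, which is absurd.

\emph{Step 4: valuations.} All facets are now small. By
Lemma~\ref{lemma:weyl}, the sheets are indexed by the $k$-subsets $S$
of $\{1,\dots,r\}$, the group $\Pi$ acts through the symmetric group on
$r$ letters, and
\[
\ell_S=\sum_{i\in S}p_i
\]
for uniquely determined linear maps $p_i:\QQ^d\to\oL^*/\kk^*$. Let $v$
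lie over $H_F$. By \eqref{eqn:two}, there is an $i$ such that $I_v$ is
$\{S:i\in S\}$ or $\{S:i\notin S\}$.

In the second case $h_F=l/k>1$. The decomposition group fixes $i$ and
is transitive on the $k$-subsets of the other $r-1$ letters. Since
$2\leq k\leq r-3$, it is also transitive on their $2$-subsets
\cite{LW}. The inertia group is central in the decomposition group,
because $\kk$ contains the roots of unity, and it has an element
$\gamma$ that moves some letter. The $2$-subsets $\{j,\gamma j\}$ then
form a nonempty invariant set with at most $r-1$ elements. This is
impossible, as $r\geq6$.

So the first case holds and $h_F=1$. We conclude that
\begin{equation}\label{eqn:index}
v(p_i)=\nu_F,\qquad v(p_j)=0\quad(j\neq i).
\end{equation}
Call $i$ the index of $v$.

\emph{Step 5: any two facets $F,F'$ are adjacent.} Let $\widetilde X$
be the normalization of $\AA^d$ in the Galois closure of $\kk(t)$. A
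point of $\widetilde X$ over $H_F\cap H_{F'}$ lies on a prime divisor
over $H_F$ and on a prime divisor over $H_{F'}$. As $k\geq2$, some $S$
contains the indices of both. The map $\widetilde X\to X$ given by $S$
sends the point into $D_F\cap D_{F'}$. Hence $D_F\cap D_{F'}$ maps onto
$H_F\cap H_{F'}$, and $F\cap F'$ has dimension $d-2$.

\emph{Step 6: every facet $F$ is simplicial.} Fix $a\in A_f\cap F$ and
a valuation $v$ over $H_F$, of index $i$. Let $q_j\in\oL^*$ represent
$p_j(a)$. By \eqref{eqn:index} no divisorial valuation is negative on
$q_j$, so $q_j$ is integral over $\kk[u]$. Also $v(q_j)=0$, and $q_j$
is homogeneous of degree $1/k$. The decomposition group fixes the class
of $q_i$, so it fixes a power of $q_i$. The residue $g$ of this power
is a nonzero polynomial on $H_F$, of positive degree.

Take $S\ni i$. Then $\tau_S^a$ is a constant times $\prod_{j\in S}q_j$.
Passing to residues, we see that $g(u)$ divides a power of $t^a$ in the
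normal ring $\kk[F\cap\ZZ^d]$ of $D_F$. An irreducible factor of $g$
therefore pulls back to a nonconstant monomial. This monomial vanishes
on the divisor of some facet $\rho$ of $F$, and $a\notin\rho$. The
factor must be the linear form $\nu_\rho(u)$. As its pullback is a
monomial, $a$ is the only point of $A_f\cap F$ off $\rho$. This holds
for every $a$, so $A_f\cap F$ is linearly independent.

\emph{Step 7: conclusion.} By Steps 5 and 6, the cone $\sigma$ has
exactly $d$ facets. In the embedding of Step~1, the vertices of $P$ are
the vectors $\mu e_F$. They generate a sublattice of $\ZZ^d$ of index
$N$, so $N=\mu\binom{r-1}{k-1}$ divides $\mu^d$. By Sylvester's theorem
on products of consecutive integers, one of $r-1,\dots,r-k+1$ has a
prime factor greater than $k-1$. That prime divides $\binom{r-1}{k-1}$
but not $r$, and hence not $\mu$. This is the desired contradiction.
\end{proof}

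\begin{remark}
Some exceptions are unavoidable. For $P=\Delta_a\times\Delta_b$ we have
the Euler integrals of generic hyperplane arrangements. If the
hyperplanes osculate a rational normal curve, the twisted cohomology is
an exterior power \cite{IK}. We do not determine all the points at which
the group is smaller than $\SL_N$ for exceptional $P$. Our
irreducibility results do not require this.
\end{remark}

\section{Restrictions}
\label{sec:restrictions}

Let $Z$ be a smooth irreducible complex variety and $\varphi:Z\to U_A$
a morphism. The \emph{support} of $\varphi$ is the set $A_\varphi$ of
columns $a_j$ for which $\varphi_j$ is not identically zero. A block of
$A_\varphi$ \emph{moves} if $\varphi^b=\prod_j\varphi_j^{b_j}$ is
nonconstant for some integer relation $\sum_jb_ja_j=0$ among its
points. Equivalently, the coefficients indexed by the block do not
generically stay in a single torus orbit.

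Let $k_0\subset\CC$ be a countable algebraically closed field over
which all our data are defined, and take for $\kk$ the algebraic closure
of $k_0(Z)$. The polynomial $f=\sum_j\varphi_jt^{a_j}$ is
nondegenerate. A derivation $\xi$ of $\kk/k_0$ acts on $\kk[t^{\pm1}]$
by $\nabla_\xi=\xi+\xi(f)$, and this commutes with the $s_i$ and the
$t^m$. So $M_f$ carries a connection that commutes with the shifts.

Let $\fd\subseteq\End_K(M_f)$ be the Lie algebra of the endomorphisms
that preserve every $\nabla$-stable subspace of every tensor
construction. It is a form of the Lie algebra of the differential Galois
group, and its formation commutes with algebraic extensions and with
extensions of the constants \cite{Kat82,Kat87}. If the coordinates of
$\beta$ are algebraically independent over $k_0$, then $s\mapsto\beta$
is an extension of the constants. By Theorem~\ref{thm:known}(2), it
turns $M_f$ into the generic fiber of $\varphi^*M_A(\beta)$. Thus $\fd$
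gives the Lie algebra of the Galois group for such $\beta$.

Let $\fs\subseteq\End_K(M_f)$ be the difference submodule that
corresponds to the derived algebra of $\operatorname{Lie}G_f$.

\begin{proposition}\label{prop:normal}
If $A_\varphi$ is primitive and moves, then $[\fd,\fd]=\fs$.
\end{proposition}

\begin{proof}
Shifts permute the $\nabla$-stable subspaces. So $\fd$ is a difference
submodule, and $[\fs,\fd]\subseteq\fd$. Since $G_f$ is reductive, its
Lie algebra is the annihilator of the shift-invariant tensors. The
connection preserves the set of these tensors. Hence $\fs$ is
$\nabla$-stable, and $[\fd,\fs]\subseteq\fs$. By
Theorem~\ref{thm:group}, $\fs$ is absolutely simple and absolutely
irreducible on $M_f$. Therefore $\fd\subseteq\fs\oplus K$, and $\fd$
either contains $\fs$ or consists of scalars.

Suppose that it consists of scalars. Then $\End(M_f)$ has finite
differential Galois group, so its connection becomes trivial over
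$\Omega$, where $\xi(u)=\xi(\hbar)=0$. The connection preserves the
lines of Lemma~\ref{lemma:symbols}, since its off-diagonal parts are
morphisms between difference modules with different symbols. The line
in $\End(M_f)\otimes\Omega$ with symbol $\tau_i/\tau_j$ thus has a
horizontal generator $b$. If $t^mb=c_mb$, then $\xi(c_m)=0$, and taking
leading terms gives $\xi(\tau_i^m/\tau_j^m)=0$.

So $\chi(m)=\xi(\tau_i^m)/\tau_i^m$ does not depend on $i$. Summing
over $i$ and using Lemma~\ref{lemma:valuations}(3), we see that
$\chi(m)\in\kk$. Now apply $\xi$ to \eqref{eqn:critical}:
\[
\sum_{a\in A_\varphi}a\,\big(\xi(\varphi_a)+\chi(a)\varphi_a\big)\,
\tau_i^a=0 .
\]
The $\tau_i^a$ are linearly independent over $\kk$, so
$\xi(\varphi_a)/\varphi_a=-\chi(a)$. As $\chi$ is additive, every
$\varphi^b$ is killed by every $\xi$. Then $A_\varphi$ does not move.
\end{proof}

We will also work with several morphisms $\varphi_j:Z\to U_{A_j}$ at
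once, where $A_j$ has $d_j$ rows. We give them parameters
$C_j\beta+c_j$, with $C_j$ an integer $d_j\times d$ matrix of rank
$d_j$ and $c_j\in k_0^{d_j}$. Let $M_j$ be the corresponding module
over $K$, on which $m\in\ZZ^d$ acts as $t^{C_jm}$. Its symbols are
computed as in Lemma~\ref{lemma:symbols}, with $u$ replaced by $C_ju$,
and they do not depend on $c_j$.

Suppose that all the supports are primitive and move, and let $\fd$ be
the algebra of $\bigoplus M_j$. By Proposition~\ref{prop:normal},
$[\fd,\fd]$ is a subalgebra of $\prod\fs_j$ that maps onto each factor,
and it is stable under shifts. Goursat's lemma for simple Lie algebras
gives:
\begin{equation}\label{eqn:goursat}
\parbox{0.85\textwidth}{either $[\fd,\fd]=\prod\fs_j$, or for some
$i\neq j$ there is an isomorphism of Lie algebras $\fs_i\to\fs_j$ that
commutes with the shifts.}
\end{equation}

The next lemma passes from algebraically independent parameters to very
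generic ones.

\begin{lemma}\label{lemma:spread}
Consider one of the following properties of the connections
$\varphi_j^*M_{A_j}(C_j\beta+c_j)$, of ranks $N_j$: a given one of them
is irreducible, or the Galois group of their sum contains
$\prod\SL_{N_j}$. If it holds whenever the coordinates of $\beta$ are
algebraically independent over $k_0$, then it holds for very generic
$\beta$.
\end{lemma}

\begin{proof}
We may assume that all the parameters are nonresonant. The
singularities are regular, so the Galois group is the Zariski closure of
the monodromy group. The second property is equivalent to the
irreducibility of finitely many representations: the adjoint
representations, their pairwise tensor products, and one large symmetric
power of each standard representation. Indeed, the adjoint
representation forces each projective image to be finite or everything.
The symmetric power excludes finite groups by Jordan's theorem, and the
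tensor products exclude the graphs in Goursat's lemma.

By Theorem~\ref{thm:known}(3), the monodromy is computed from finite
free complexes and chain maps whose entries are Laurent polynomials in
$e^{2\pi i\beta}$. So the property fails exactly when $e^{2\pi i\beta}$
lies in a certain constructible subset of $(\CC^*)^d$. Write this
subset as a finite union of smooth irreducible locally closed sets. Let
$Y$ be one of them, and $\widetilde Y$ a small local branch of its
logarithm. By hypothesis, $\widetilde Y$ is covered by countably many
algebraic hypersurfaces, so it lies in one of them.

Ax's theorem \cite{Ax} says that if no nontrivial integer combination of
the $\beta_i$ is constant on $\widetilde Y$, then the functions
$\beta_i$ and $e^{2\pi i\beta_i}$ have transcendence degree at least
$d+\dim Y$. The $\beta_i$ would then be algebraically independent on
$\widetilde Y$, which they are not. Hence some
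$e^{2\pi i\langle m,\beta\rangle}$ with $m\neq0$ is constant on $Y$.
\end{proof}

Here is our main result.

\begin{theorem}\label{thm:restriction}
Let $\varphi:Z\to U_A$ be any morphism.
\begin{enumerate}
\item If $A_\varphi$ generates $\ZZ^d$ and each of its blocks with more
than one point moves, then $\varphi^*M_A(\beta)$ is irreducible for very
generic $\beta$. Otherwise it is reducible for all nonresonant $\beta$.
\item If $A_\varphi$ is primitive and moves, and $P$ is not
exceptional, then the differential Galois group of
$\varphi^*M_A(\beta)$ contains $\SL_N$ for very generic $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Theorem~\ref{thm:group},
Proposition~\ref{prop:normal} and Lemma~\ref{lemma:spread}.

For (1), use the description in Theorem~\ref{thm:known}(2). If
$\ZZ A_\varphi\neq\ZZ^d$, then $\varphi^*M_A(\beta)$ splits according
to the cosets of $\ZZ A_\varphi$. Each summand is a nonresonant
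hypergeometric module for that lattice, and is nonzero.

So let $A_\varphi$ generate $\ZZ^d$. Then $\ZZ^d$ is the direct sum of
the lattices of the blocks, and the module is the tensor product of the
modules of the blocks. A block with one point contributes a factor of
rank one. Any other block contributes a factor of rank at least two, by
Lemma~\ref{lemma:valuations}(4). If such a block does not move,
rescaling $t$ by rational functions on $Z$ makes its coefficients
constant. Its factor is then a connection of rank one tensored with a
trivial connection, and the product is reducible.

Suppose that all such blocks move. Apply \eqref{eqn:goursat} to them,
with the projections onto their lattices as the $C_j$. The symbols of
$\fs_i$ are trivial on the lattice of any other block $j$. The symbols
of $\fs_j$ include a ratio of two sheets, which is not trivial there.
So the first alternative in \eqref{eqn:goursat} holds, and $\prod\fs_j$
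acts absolutely irreducibly on the tensor product.
Lemma~\ref{lemma:spread} completes the proof.
\end{proof}

\begin{remark}
For a single system, the constructible set in the proof of
Lemma~\ref{lemma:spread} is defined over $\QQ$. So if the
$e^{2\pi i\beta_j}$ are algebraically independent over $\QQ$, the
conclusions of Theorem~\ref{thm:restriction} hold for all $\varphi$ at
once.
\end{remark}

\begin{corollary}\label{coro:annihilator}
Let $\varphi$ satisfy the conditions in
Theorem~\ref{thm:restriction}(1), and let $\beta$ be very generic. Let
$F$ be a local solution of $H_A(\beta)$ with $y=F\circ\varphi\neq0$.
Then a linear differential operator on $Z$ annihilates $y$ if and only
if it annihilates the section $\varphi^*1$ of $\varphi^*M_A(\beta)$. If
$Z$ is a curve, the minimal linear equation of $y$ has order exactly
$N$. Under the conditions of part (2), the functions
$y,y',\dots,y^{(N-1)}$ are moreover algebraically independent over
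$\CC(Z)$.
\end{corollary}

\begin{proof}
The solution $F$ gives a nonzero morphism from $\varphi^*M_A(\beta)$ to
functions, which sends $\varphi^*1$ to $y$. By irreducibility it is
injective, and $\varphi^*1$ generates the generic fiber. The
transcendence degree of the field generated by $y$ and its derivatives
is the dimension of the orbit of $y$ under the Galois group. For a
group containing $\SL_N$, that dimension is $N$.
\end{proof}

We now compare restrictions of different systems, or of one system at
different arguments.

\begin{definition}\label{def:quadratic}
A column $a$ of $A$ is \emph{quadratic} if $\sum_F\nu_F(a)=2$.
\end{definition}

This means that $t^a$ has degree two in the Cox coordinates of $X$.
Every column is quadratic if $P$ is exceptional, as it is for the Gauss
function. There are no quadratic columns for ${}_pF_{p-1}$ with
$p\geq3$, for Appell's $F_4$, or for any $P$ in which each vertex lies
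off at least three facets.

\begin{theorem}\label{thm:independence}
Let $\varphi_j:Z\to U_{A_j}$ be finitely many morphisms whose supports
are primitive, move, and contain no quadratic column. For very generic
$\beta$, the differential Galois group of
\[
\bigoplus_j\varphi_j^*M_{A_j}(C_j\beta+c_j)
\]
contains $\prod_j\SL_{N_j}$, unless for some $i\neq j$ there is a
lattice isomorphism $\Theta$ with the following properties. It maps
$A_{\varphi_i}$ onto $A_{\varphi_j}$, it satisfies
$C_j=\pm\Theta C_i$, and $\varphi_i^b=\varphi_j^b$ for every integer
relation $b$ among the columns it matches.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:group} we have $\fs_j=\mathfrak{sl}(M_j)$. In view
of \eqref{eqn:goursat} and Lemma~\ref{lemma:spread}, it is enough to
construct $\Theta$ from a shift-equivariant isomorphism
$\mathfrak{sl}(M)\cong\mathfrak{sl}(M')$ between two of them. We mark
the data of the second module with primes. The isomorphism extends to
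an isomorphism of difference algebras
\begin{equation}\label{eqn:end}
\End(M)\cong\End(M'^{\,\delta}),\qquad\delta=\pm1,
\end{equation}
where $M'^{\,-1}$ is the dual.

Over $\Omega$, the part of either algebra with trivial symbol is the
diagonal subalgebra. Matching its primitive idempotents gives a
Galois-equivariant bijection between the two sets of sheets, for which
$(\ell_i-\ell_j)\circ C=\delta(\ell'_i-\ell'_j)\circ C'$. By
Lemma~\ref{lemma:valuations}, the hyperplanes $\nu_F\circ C=0$ are
precisely the prime divisors over which the left side has a nonzero
valuation for some $i,j$. So they are also the hyperplanes
$\nu_{F'}\circ C'=0$. In particular $C$ and $C'$ have the same kernel,
and $C'=\Theta_0C$ with $\Theta_0$ invertible over $\QQ$.

Use $\Theta_0$ to identify the rational spans of the two
configurations. Then both coverings lie over the same affine space, and
\begin{equation}\label{eqn:sheets}
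\ell_i-\delta\ell_i'\quad\text{does not depend on }i .
\end{equation}
The bijection of sheets gives an isomorphism $X\cong X'$ over this
space. Each facet $F$ corresponds to a facet $F'$ with
$\nu_{F'}=\theta\nu_F$ for some $\theta\in\QQ^*$. Let $v$ lie over
$H_F$. By \eqref{eqn:sheets}, $I'_v=I_v$ if $\delta\theta>0$, and $I_v'$
is the complement of $I_v$ if $\delta\theta<0$.

We claim that the second case does not occur. In that case
\[
h_F\vol(F)+h_{F'}\vol(F')=N .
\]
Consider the functors $\Lambda^\pm$ at the hyperplane $\nu_F(Cs+c)=0$.
The isomorphism \eqref{eqn:end} is conjugation by a linear map, and it
matches the orders $\End(\Lambda^\pm)$. Hence the exponents of the
elementary divisors of $\Lambda^+$ with respect to $\Lambda^-$ agree for
$M$ and $M'^{\,\delta}$, up to adding a constant. By
Lemma~\ref{lemma:resonance}, for $M$ they are $1$, with multiplicity
$\vol(F)<N$, and $0$. For $M'^{\,\delta}$ they cannot all be zero, so
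they are $-1$, with multiplicity $\vol(F')$, and $0$. Thus
$\vol(F)+\vol(F')=N$, which forces $h_F=h_{F'}=1$.

The divisor of $u_F$ on $X$ is therefore $D_F+D'_{F'}$. The Cox ring of
$X$ depends only on $X$ \cite[\S1.4]{ADHL}. The two toric structures
present it as a polynomial ring in two ways, with variables $z_F$ and
$z'_{F'}$ that cut out the boundary divisors. So $u_F$ is a constant
times $z_Fz'_{F'}$. Being a coordinate, $z'_{F'}$ has a nonzero linear
part in the variables $z$. Hence $u_F$ contains a monomial of degree
two. As $t^a=\prod_Fz_F^{\nu_F(a)}$, the support of $\varphi$ contains a
quadratic column. This contradiction proves the claim.

It follows that $v(\ell_i)=\delta v(\ell_i')$ for all divisorial
valuations $v$. The difference \eqref{eqn:sheets} is Galois invariant
and has no zeros or poles, so it vanishes. Thus $\tau_i'^{\,\delta m}$
is a constant multiple of $\tau_i^m$ whenever both are defined. Compare
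the two equations \eqref{eqn:critical}. Distinct monomials are linearly
independent, so $A_{\varphi'}=\delta A_\varphi$, and the ratio
$\varphi_a/\varphi'_{\delta a}$ equals $\delta$ times the value at $a$
of a character of the lattice. Since $\delta=\delta^{|a|}$, this ratio
is itself a character. The map $\Theta=\delta\Theta_0$ has all the
required properties.
\end{proof}

\begin{remark}
If $Z$ is a curve and no such $\Theta$ exists, then nonzero solutions
$y_j$ and their derivatives of order less than $N_j$ are algebraically
independent. As $\prod\SL_{N_j}$ is connected and perfect, this remains
true after adjoining complex powers of rational functions, so there is
no transformation formula among the $y_j$. Conversely, if $\Theta$
exists and $c_i=c_j=0$, the two systems agree up to a factor of rank
one, or are dual up to such a factor \cite{Wal}. The hypothesis on
quadratic columns cannot be dropped: Pfaff's transformation of
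${}_2F_1$ replaces $z$ by $z/(z-1)$, which is not a monomial.
\end{remark}

\section{Horn Systems}
\label{sec:horn}

Let $B$ be an $n\times m$ matrix whose columns are a basis of
$\ker_\ZZ(A)$. For $\gamma\in\CC^n$, consider the Horn series
\[
\Phi_\gamma(y)=\sum_{k\in\ZZ^m}
\frac{y^k}{\prod_{j=1}^n\Gamma\big(\gamma_j+(Bk)_j+1\big)},
\]
which we assume to have a nonempty open domain of convergence. The
function $x^\gamma\Phi_\gamma(x^B)$ is a solution of $H_A(A\gamma)$
\cite{GKZ89}. The principal $A$-determinant is a monomial times a
Laurent polynomial in $y=x^B$. We call the zero set of this polynomial
in $(\CC^*)^m$ the \emph{Horn singular locus}.

\begin{corollary}\label{coro:horn}
Suppose that the columns of $A$ form a single block. Let
$Y\subseteq(\CC^*)^m$ be an irreducible algebraic curve that is not
contained in the Horn singular locus, and let $A\gamma$ be very generic.
Let $g$ be the restriction to $Y$ of a branch of $\Phi_\gamma$, and
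assume $g\neq0$. Then the minimal linear differential equation of $g$
over $\CC(Y)$ is irreducible, of order $N$. If $P$ is not exceptional,
then $g$ satisfies no algebraic differential equation of order less
than $N$.
\end{corollary}

\begin{proof}
The lattice $\ker_\ZZ(A)$ is saturated, so the map $x\mapsto x^B$ has a
monomial section. Restricting this section to a smooth open subset of
$Y$, we obtain a morphism $\varphi$ to $U_A$ whose support is all of
$A$. The support moves, since $Y$ is not a point. Removing the factor
$\varphi^\gamma$ twists $\varphi^*M_A(A\gamma)$ by a connection of rank
one. This affects neither irreducibility nor the property that the
Galois group contains $\SL_N$. Now apply Theorem~\ref{thm:restriction}
and argue as in Corollary~\ref{coro:annihilator}.
\end{proof}

For the octahedron of the introduction, take
$\gamma=(-a,-b,0,c-1,0,c'-1)$. Then $\Phi_\gamma$ is a constant multiple
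of $F_4$, and $A\gamma$ ranges over $\CC^4$. The octahedron is not
exceptional, so Corollary~\ref{coro:horn} answers the question we posed
there.

\end{document}
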